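\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\SK}{\mathfrak S_K}
\newcommand{\Id}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\LP}{\mathrm{LP}}

\title{\bf Stokes manifolds and the flow of a cross-ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertola and Tarricone proved that the Stokes manifold of an $sl_2$ polynomial connection of degree $K$ is a cluster manifold of type $A_{2K}$, and that the monodromy map takes the Lie--Poisson bracket to the log-canonical one. We give a short proof of this theorem. The cluster coordinates are cross-ratios of $2K+3$ points on the projective line. All their brackets follow from the Hamiltonian vector field of a single cross-ratio, which we compute from the Lie--Poisson bracket by one integration by parts. The Flaschka--Newell formulas are recovered as a consequence.
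\end{abstract}

\tableofcontents

\section{Introduction and results}

A linear differential system with polynomial coefficients can be described either by those coefficients or by its Stokes matrices. The coefficients carry the Lie--Poisson bracket, which underlies the Hamiltonian form of the second Painlev\'e equation and of its higher analogues. The monodromy map between the two descriptions is transcendental, and yet it takes this bracket to an algebraic one.

For traceless $2\times2$ systems of degree $K\ge1$ the Stokes data form the \emph{Stokes manifold}, or wild character variety. With $N=2K+2$ and $\sigma_3=\mathrm{diag}(1,-1)$, it is
\begin{equation}\label{SK}
\SK=\left\{(s,\lambda)\in\C^N\times\C^\times:\
\begin{pmatrix}1&s_1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\s_2&1\end{pmatrix}\cdots
\begin{pmatrix}1&0\\s_N&1\end{pmatrix}\lambda^{\sigma_3}=\Id\right\}.
\end{equation}
Flaschka and Newell \cite{FN} found the induced bracket. In the normalization of \cite{BT} it reads
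\begin{equation}\label{FN}
\begin{aligned}
\{s_k,s_l\}&=\delta_{k+1,l}-\lambda^{-2}\delta_{k,1}\delta_{l,N}+(-1)^{k+l+1}s_ks_l,\qquad k<l,\\
\{s_k,\lambda\}&=(-1)^ks_k\lambda .
\end{aligned}
\end{equation}
The corresponding problem for Fuchsian systems was treated in \cite{KS}. For general irregular singularities the symplectic form on the monodromy data was obtained by Boalch \cite{Bo01,Bo07} and Krichever \cite{Kr}. A noncommutative version of \eqref{FN} appears in \cite{FF}.

A second line of work starts with Sibuya \cite{Si75}, who encoded rank two Stokes data by the points of $\PP^1$ that correspond to subdominant solutions. Boalch \cite{Bo15} spelled this out for the quotient of $\SK$ by diagonal conjugation. Configurations of points on $\PP^1$ are the basic example in the theory of Fock and Goncharov \cite{FG}, and Allegretti \cite{Al} identified Sibuya's configurations with the cluster Poisson variety of type $A$.

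Bertola and Tarricone \cite{BT} constructed cluster coordinates on $\SK$ itself and related them to the Lie--Poisson bracket. We reprove their main theorem in the following precise form. Here $\nu$ is the monodromy map, $\{\,,\}_{\LP}$ is the Lie--Poisson bracket (both are recalled in Section \ref{sec2}), and $o\in\SK$ is the point $s=0$, $\lambda=1$.

\begin{main}
\textup{(1)} The variety $\SK$ is a cluster manifold of type $A_{2K}$, with one frozen vertex. Namely, it is smooth and connected, and each triangulation $T$ of the $N$-gon determines a quiver and a Zariski open set $\mathcal U_T\cong(\C^\times)^{2K}$ with coordinates $Y^T_e$. These seeds form the mutation class of a seed with quiver $1\to2\to\dots\to2K$, in which the vertex $1$ is frozen. Moreover
\[
\bigcup_T\mathcal U_T=\SK\setminus\{o\},\qquad
\SK=\Spec\bigcap_T\C\big[(Y^T_e)^{\pm1}\big].
\]
\textup{(2)} The log-canonical brackets $\{Y_e,Y_f\}=B_{ef}Y_eY_f$, where $B$ is the signed adjacency matrix of the quiver, define one nondegenerate Poisson structure on $\SK$. It is the push-forward of the Lie--Poisson structure, normalized by
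\begin{equation}\label{push}
\{g\circ\nu,h\circ\nu\}_{\LP}=-2\pi i\,\{g,h\}\circ\nu .
\end{equation}
\textup{(3)} In the variables $s_k,\lambda$ this structure is given by \eqref{FN}.
\end{main}

The frozen vertex and the factor $-2\pi i$ are both present in \cite{BT}, and our initial coordinates are the variables $y_k^2$ of that paper.

\paragraph{Description of the proof.}
The proof in \cite{BT} identifies a symplectic potential with the Malgrange form of a Riemann--Hilbert problem and applies a theorem on the differential of that form. It then transforms the result by a calculus of two-forms on graphs, sums the contributions of the vertices, and treats four kinds of flips by solving matrix equations. We need none of these steps, and we do not assume that any monodromy map is Poisson. Apart from textbook complex analysis, we quote only the classical existence theorem that defines $\nu$.

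In Section \ref{sec2} we compute the Hamiltonian vector field of a cross-ratio of four subdominant solutions. Every integral involved converges exponentially. In Section \ref{sec3} we add one point to Sibuya's configuration, so that all the coordinates become cross-ratios and a flip becomes the Pl\"ucker relation. In each chart only one coordinate involves the added point. By skew-symmetry its Hamiltonian vector field is never needed, so Section \ref{sec2} gives all the brackets.

Several ideas are borrowed. Gaiotto, Moore and Neitzke \cite[\S\S5.4--5.5]{GMN} computed the brackets of Fock--Goncharov coordinates, for the Atiyah--Bott form on flat connections, by showing that each coordinate generates a flow which reglues the sides of its quadrilateral. Section \ref{secbr} follows their way of reading off the brackets. Writing variations of monodromy data as integrals of products of solutions is the classical method of \cite{FN,KS}. The facts on configurations and mutations in Section \ref{sec3} are standard \cite{Si75,FG,Al,GSV}, and we include their short proofs. Our contribution is the direct derivation of the flow from the Lie--Poisson bracket, including its effect on the normalization of the solutions, and its combination with the added point.

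\section{Hamiltonian flows on Stokes data}\label{sec2}

Consider the system $\Psi'=A(z)\Psi$, where $A$ is an $sl_2$-valued polynomial of degree $K$ whose leading coefficient has distinct eigenvalues.

\paragraph{The Lie--Poisson bracket.}
With $\Pi$ the flip of $\C^2\otimes\C^2$, the bracket is
\[
\{A(z)\overset{\otimes}{,}A(w)\}_{\LP}=\Big[\frac{\Pi}{z-w},\,A(z)\otimes\Id+\Id\otimes A(w)\Big].
\]
Equivalently, for every constant matrix $M$,
\begin{equation}\label{LP}
\{A(z),\Tr(MA(w))\}_{\LP}=\frac{[M,A(z)-A(w)]}{z-w}.
\end{equation}
The right side has degree less than $K$ in $z$, so the leading coefficient is a Casimir. We fix it and work in an eigenbasis. The phase space is then
\[
\mathcal A=\Big\{A(z)=t\sigma_3z^K+\sum_{k=0}^{K-1}A_kz^k:\ A_k\in sl_2\Big\},\qquad t\ne0 .
\]
We prove \eqref{push} on all of $\mathcal A$. It therefore holds on each symplectic leaf, which is the setting of \cite{BT}.

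\paragraph{The monodromy map.}
Choose $\varphi_0$ with $t\e^{i(K+1)\varphi_0}>0$ and put $\varphi_j=\varphi_0+2\pi j/N$. Let $\gamma_j$ be the ray $\arg z=\varphi_j$, oriented from $0$ to $\infty$; on it $tz^{K+1}$ is real with sign $(-1)^j$. Let $\mathcal S_j$ be the sector $\varphi_{j-1}\le\arg z\le\varphi_j$, with the corresponding branch of $\log z$.

We use the classical existence theorem in the following form (see \cite{Wa}, and \cite{Si68} for the dependence on parameters). There is a function
\[
\theta(z)=\frac{tz^{K+1}}{K+1}+\sum_{k=1}^K\frac{t_kz^k}{k}-\ell\log z,
\]
with $t_k,\ell$ holomorphic on $\mathcal A$, and for each $j$ a unique solution $\Psi_j$ such that
\begin{equation}\label{asy}
\Psi_j=R_j\,\e^{\theta\sigma_3},\qquad R_j=\Id+O(1/z)\quad\text{as }z\to\infty\text{ in }\mathcal S_j .
\end{equation}
This solution is holomorphic on $\C\times\mathcal A$, its determinant is $1$, and the estimate is locally uniform in $A$.

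Let $\delta$ be the derivative along a tangent vector to $\mathcal A$. Cauchy's inequalities give $\delta R_j=O(1/z)$, and hence
\begin{equation}\label{dasy}
\delta\Psi_j\,\Psi_j^{-1}=\delta\theta\,R_j\sigma_3R_j^{-1}+O(1/z)\quad\text{in }\mathcal S_j .
\end{equation}

The Stokes matrices $S_j=\Psi_j^{-1}\Psi_{j+1}$ satisfy $\e^{\theta\sigma_3}S_j\e^{-\theta\sigma_3}\to\Id$ along $\gamma_j$, so they have the triangular shapes shown in \eqref{SK}. By uniqueness, $\Psi_{N+1}=\Psi_1\lambda^{-\sigma_3}$ with $\lambda=\e^{2\pi i\ell}$. This defines $\nu:\mathcal A\to\SK$.

\paragraph{Subdominant solutions and cross-ratios.}
Put
\begin{equation}\label{rec}
v_0=\begin{pmatrix}0\\1\end{pmatrix},\qquad v_1=\begin{pmatrix}1\\0\end{pmatrix},\qquad v_{j+1}=v_{j-1}+s_jv_j\quad(1\le j\le N).
\end{equation}
The product $S_1\cdots S_j$ equals $(v_j,v_{j+1})$ for odd $j$ and $(v_{j+1},v_j)$ for even $j$. Thus the equation in \eqref{SK} says that
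\begin{equation}\label{close}
v_N=\lambda v_0,\qquad v_{N+1}=\lambda^{-1}v_1 .
\end{equation}
The solution $\psi_j=\Psi_1v_j$ is the column shared by $\Psi_j$ and $\Psi_{j+1}$, the first for odd $j$ and the second for even $j$. It decays exponentially along $\gamma_j$. We write
\[
[jk]=\det(v_j,v_k)=\det(\psi_j,\psi_k),\qquad Y(a,b,c,d)=\frac{[ab][cd]}{[bc][ad]} .
\]

Regard $1,\dots,N$ as the vertices of a polygon, in counterclockwise order, and call the side from $j-1$ to $j$ (mod $N$) the $j$-th side. For the rest of this section fix four vertices $a,b,c,d$ in counterclockwise order, and a point of $\mathcal A$ where $[ab][bc][cd][ad]\ne0$. Let $F$ be a local branch of $\log Y(a,b,c,d)$.

When $[jk]\ne0$, let $H_{jk}(z)=-H_{kj}(z)$ be the traceless matrix with
\[
H_{jk}\psi_j=\tfrac12\psi_j,\qquad H_{jk}\psi_k=-\tfrac12\psi_k .
\]
The four vertices cut the perimeter into arcs $ab,bc,cd,da$. According to which of these contains the $j$-th side, set
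\begin{equation}\label{G}
G_j=H_{ab},\quad H_{cb},\quad H_{cd},\quad H_{ad},\qquad\text{respectively.}
\end{equation}
Finally let $M_j=G_j-G_{j+1}$, with $G_{N+1}=G_1$. Each of these matrices is a constant matrix conjugated by $\Psi_1$, so
\begin{equation}\label{M}
M_j'=[A,M_j],\qquad \sum_{j=1}^NM_j=0 .
\end{equation}

\begin{lem}\label{grad}
The matrix $M_j$ decays exponentially along $\gamma_j$, and
\[
\delta F=\sum_{j=1}^N\int_{\gamma_j}\Tr\big(M_j(w)\,\delta A(w)\big)\,\dd w .
\]
\end{lem}

\begin{proof}
By \eqref{G}, $M_j$ is traceless and annihilates $\psi_j$. It is therefore a multiple of the map $\xi\mapsto\det(\psi_j,\xi)\psi_j$. The factor does not depend on $z$, because both matrices take solutions to solutions. This proves the decay.

The matrices $V_j=\delta\Psi_j\Psi_j^{-1}$ are traceless, and $\delta\psi_j=V_j\psi_j$. Computing in the basis $\psi_j,\psi_k$ we find $\delta\log[jk]=\Tr\big(H_{jk}(V_j-V_k)\big)$. Collecting the four terms of $F$ gives, for every $z$,
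\[
\delta F=-\sum_j\Tr(M_jV_j).
\]
Since $V_j'=\delta A+[A,V_j]$, we have $\Tr(M_jV_j)'=\Tr(M_j\,\delta A)$. By \eqref{dasy}, $V_j$ grows at most polynomially along $\gamma_j$. So the integral over $\gamma_j$ equals $-\Tr(M_jV_j)|_{z=0}$.
\end{proof}

\begin{thm}\label{flow}
Let a dot denote the derivative $\dot g=\{g,F\}_{\LP}$. There is a matrix $E(z)$, independent of $j$, such that
\[
\dot\Psi_j=(E+2\pi i\,G_j)\Psi_j,\qquad j=1,\dots,N .
\]
\end{thm}

\begin{proof}
For $z$ off the rays define
\[
U(z)=\sum_{j=1}^N\int_{\gamma_j}\frac{M_j(w)}{z-w}\,\dd w .
\]
By Lemma \ref{grad}, \eqref{LP} and \eqref{M},
\[
\dot A(z)=\sum_j\int_{\gamma_j}\frac{[M_j(w),A(z)]+M_j'(w)}{z-w}\,\dd w=[U(z),A(z)]+U'(z).
\]
The last step is an integration by parts, whose boundary terms $-M_j(0)/z$ add up to zero.

It follows that in the interior of $\mathcal S_j$ both $\dot\Psi_j$ and $U\Psi_j$ solve $X'=AX+\dot A\Psi_j$. Hence $\dot\Psi_j-U\Psi_j=\Psi_jC$ with $C$ constant. Along any ray from $0$ interior to $\mathcal S_j$ we have $U=O(1/z)$, so \eqref{asy} and \eqref{dasy} give
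\[
\e^{\theta\sigma_3}C\e^{-\theta\sigma_3}-\dot\theta\,\sigma_3\longrightarrow0 .
\]
Each of $\e^{2\theta}$ and $\e^{-2\theta}$ is unbounded on some such ray, so $C$ is diagonal and $\dot\theta\sigma_3\to C$. But $\dot\theta$ is a linear combination of $z,\dots,z^K$ and $\log z$, and has a finite limit only if it vanishes. Thus $C=0$.

Inside $\mathcal S_j$, therefore, $U$ coincides with the entire function $U_j=\dot\Psi_j\Psi_j^{-1}$. The Sokhotski--Plemelj formula gives, for $1\le j<N$,
\[
U_{j+1}-U_j=-2\pi i\,M_j=2\pi i\,(G_{j+1}-G_j)
\]
on $\gamma_j\setminus\{0\}$, and hence everywhere. So $E=U_j-2\pi i\,G_j$ does not depend on $j$.
\end{proof}

\section{The cluster structure of the Stokes manifold}\label{sec3}

\subsection{Points on the projective line}

Let $p_j\in\PP^1$ be the line spanned by $v_j$. On $\SK$ the points $p_1=(1:0)$ and $p_N=(0:1)$ are constant.

\begin{lem}\label{conf}
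The map $(s,\lambda)\mapsto(p_2,\dots,p_{N-1})$ is an isomorphism of $\SK$ onto the open subset of $(\PP^1)^{2K}$ where $p_j\ne p_{j+1}$ for $1\le j<N$. In particular $\SK$ is smooth and connected, of dimension $2K$.
\end{lem}

\begin{proof}
By \eqref{rec}, $[j,j+1]=(-1)^{j+1}$. So $v_{j-1},v_j$ is a basis, and it depends only on $s_1,\dots,s_{j-1}$. In this basis $s_j$ is the affine coordinate of $p_{j+1}$ on $\PP^1\setminus\{p_j\}$. Inductively, $\C^N$ is isomorphic to the variety of chains $(p_2,\dots,p_{N+1})$ with $p_j\ne p_{j+1}$ for $1\le j\le N$. Since $[N,N+1]=[0,1]$, condition \eqref{close} holds for some $\lambda$ exactly when $p_N=p_0$ and $p_{N+1}=p_1$, and $\lambda$ is then an entry of $v_N$.
\end{proof}

\subsection{The chart of a triangulation}

Insert a new vertex $*$ between $N$ and $1$, and put
\[
v_*=v_0+v_1,\qquad p_*=(1:1),\qquad \psi_*=\Psi_1v_* .
\]
Adding the triangle $(N,*,1)$ to a triangulation $T$ of the $N$-gon gives a triangulation of an $(N+1)$-gon. It has $2K$ diagonals: the $2K-1$ diagonals of $T$, called \emph{mutable}, and the edge joining $N$ to $1$, called \emph{frozen}.

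A diagonal $e=ac$ lies in a quadrilateral $(a,b,c,d)$ made of two triangles, with vertices listed counterclockwise. We define
\[
Y_e=Y^T_e=Y(a,b,c,d)=Y(c,d,a,b).
\]
The vertex $*$ occurs only in the frozen coordinate.

The quiver of $T$ has the diagonals as its vertices. In each counterclockwise triangle $(a,b,c)$ we draw the arrows $ab\to ca\to bc\to ab$, omitting those that involve a side of the $(N+1)$-gon. Let $B_{fe}$ be the number of arrows $f\to e$ minus the number of arrows $e\to f$. For $e=ac$ as above,
\begin{equation}\label{B}
B_{fe}=\begin{cases}\phantom{-}1,&f=ab,\ cd,\\-1,&f=bc,\ da,\\\phantom{-}0,&\text{otherwise.}\end{cases}
\end{equation}
Let $T_0$ be the fan at the vertex $N$, and label by $k$ the diagonal joining $N$ to $k$. Its quiver is $1\to2\to\dots\to2K$, with $1$ frozen.

Let $\mathcal U_T\subset\SK$ be the set where the two ends of each edge of $T$ carry distinct points.

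\begin{prop}\label{charts}
The functions $Y_e$ give an isomorphism $\mathcal U_T\cong(\C^\times)^{2K}$. The union of the sets $\mathcal U_T$ is $\SK\setminus\{o\}$.
\end{prop}

\begin{proof}
If $p_a,p_b,p_c$ are distinct, then $p_d\mapsto Y(a,b,c,d)$ is a M\"obius map taking $\PP^1\setminus\{p_a,p_c\}$ onto $\C^\times$. Start from the triangle $(N,*,1)$, whose three points are constant and distinct, and attach the other triangles one at a time. Each brings one new point and one new coordinate. By Lemma \ref{conf} this proves the first claim.

At $o$ the points $p_j$ take only two values, so $o$ lies in no chart. Elsewhere some $s_j\ne0$, and $p_{j-1},p_j,p_{j+1}$ are distinct. It now suffices to prove the following: if the vertices of a polygon carry at least three values, and neighbours carry distinct values, then some triangulation has distinct values at the ends of every edge. If some value occurs only once, take the fan at that vertex. Otherwise choose a vertex whose two neighbours carry different values; one exists, or else two values would alternate. Cutting off this vertex loses no value, and we conclude by induction.
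\end{proof}

\subsection{Flips and mutations}

Mutation of a quiver at $e$ adds an arrow $f\to g$ for each path $f\to e\to g$, reverses the arrows at $e$, and cancels opposite arrows. Writing $x_+=\max(x,0)$, the mutated seed is given, for $f,g\ne e$, by \cite{FZ}
\begin{equation}\label{mut}
\begin{aligned}
\widetilde B_{ef}&=-B_{ef},&\qquad \widetilde B_{fg}&=B_{fg}+(B_{ef})_+B_{eg}+B_{fe}(B_{eg})_+,\\
\widetilde Y_e&=Y_e^{-1},& \widetilde Y_f&=Y_f\,Y_e^{(B_{ef})_+}(1+Y_e)^{-B_{ef}} .
\end{aligned}
\end{equation}

\begin{prop}\label{flip}
The flip of a mutable diagonal $e$ changes the seed by the mutation at $e$.
\end{prop}

\begin{proof}
The flip replaces $e=ac$ by $bd$, whose coordinate is $Y(b,c,d,a)=Y_e^{-1}$. The Pl\"ucker relation gives
\[
1+Y_e=\frac{[ac][bd]}{[bc][ad]} .
\]
The only other coordinates that change belong to sides of the quadrilateral. If such a side is a diagonal, mutable or frozen, let $x$ be the third vertex of the triangle beyond it. Then
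\[
\frac{\widetilde Y_{ab}}{Y_{ab}}=\frac{Y(a,x,b,d)}{Y(a,x,b,c)}=1+Y_e,\qquad
\frac{\widetilde Y_{bc}}{Y_{bc}}=\frac{Y(b,x,c,d)}{Y(b,x,c,a)}=\frac{Y_e}{1+Y_e}.
\]
The sides $cd,da$ follow from the symmetry $(a,b,c,d)\mapsto(c,d,a,b)$. In view of \eqref{B}, this agrees with \eqref{mut}.

In the quiver, the added arrows $ab\to bc$ and $cd\to da$ cancel old ones. The remaining arrows inside the quadrilateral are $ab\to da\to bd\to ab$ and $bc\to bd\to cd\to bc$, which are those of the two new triangles.
\end{proof}

\begin{proof}[Proof of part \textup{(1)} of the Theorem]
A triangulation other than $T_0$ has a flip that adds a diagonal at $N$. So all triangulations are connected by flips, and by Proposition \ref{flip} their seeds form the mutation class of the seed of $T_0$. By Proposition \ref{charts}, a rational function is a Laurent polynomial in every chart exactly when it is regular off $o$. It is then regular at $o$ as well, since $\SK$ is smooth of dimension at least two. As $\SK$ is affine, it is the spectrum of the ring of these functions.
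\end{proof}

\subsection{Comparison of the two Poisson structures}\label{secbr}

\begin{lem}\label{glue}
The brackets $\{\log Y_e,\log Y_f\}=B_{ef}$ on the charts are restrictions of one nondegenerate Poisson structure on $\SK$.
\end{lem}

\begin{proof}
With $\tau=Y_e/(1+Y_e)$, formula \eqref{mut} gives
\[
\dd\log\widetilde Y_f=\dd\log Y_f+\big((B_{ef})_+-\tau B_{ef}\big)\,\dd\log Y_e .
\]
In $\{\log\widetilde Y_f,\log\widetilde Y_g\}$ the terms with $\tau$ cancel and leave $\widetilde B_{fg}$. Also $\{\log\widetilde Y_e,\log\widetilde Y_f\}=\widetilde B_{ef}$. So the brackets agree on overlaps, and in particular all the matrices $B$ have the same rank. For $T_0$ we have $\det B=1$. Finally, the bivector extends across $o$ by Hartogs' theorem, and its Pfaffian cannot have an isolated zero.
\end{proof}

\begin{proof}[Proof of part \textup{(2)} of the Theorem]
Suppose first that $\nu(A)\in\mathcal U_T$. We must show that at $A$
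\begin{equation}\label{goal}
\{\log Y_f,\log Y_e\}_{\LP}=-2\pi i\,B_{fe}.
\end{equation}
Both sides are skew-symmetric and only one diagonal is frozen. We may therefore assume that $f\ne e$ and that $e=ac$ is mutable. Then Theorem \ref{flow} applies to $F=\log Y_e$.

Let $x$ be an endpoint of the $j$-th side, or let $x=*$ and $j=1$. The line spanned by $\psi_x$ is the image of a constant line under $\Psi_j$. Hence
\[
\dot\psi_x\equiv(E+2\pi i\,G_j)\psi_x\pmod{\psi_x}.
\]
Fix $z$. Cross-ratios are unchanged by rescaling the vectors and by a common linear transformation, so we may discard $E$ and all multiples of $\psi_x$. After this, $\psi_a,\psi_b,\psi_c,\psi_d$ are at rest, and the points on each of the four closed arcs move by a single infinitesimal M\"obius transformation, given by \eqref{G}.

If $f$ is not a side of $(a,b,c,d)$, then the four vertices of its own quadrilateral lie on one closed arc, and $\dot Y_f=0$. If $f=ab$, let $x$ be the vertex beyond it and write $\psi_x=\alpha\psi_a+\beta\psi_b$. Then
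\[
Y_f=\frac{[ax][bc]}{[xb][ac]}=\frac\beta\alpha\,\frac{[bc]}{[ac]},\qquad
\dot\alpha=\pi i\,\alpha,\qquad\dot\beta=-\pi i\,\beta,
\]
so $\dot Y_f=-2\pi i\,Y_f$. The same holds for $f=cd$. For $f=bc$ and $f=da$ the sign is reversed, because \eqref{G} assigns $-H_{bc}$ and $-H_{da}$ to these arcs. Comparison with \eqref{B} proves \eqref{goal}.

Thus \eqref{push} holds wherever $\nu(A)\ne o$. If $\nu(A)=o$, then all the $\Psi_j$ coincide and $\ell$ is an integer. The entire matrix $\Psi_1\e^{-(\theta+\ell\log z)\sigma_3}$ has determinant $1$ and equals $(\Id+O(1/z))z^{-\ell\sigma_3}$ at infinity. By Liouville's theorem neither column can tend to zero, so $\ell=0$ and the matrix is $\Id$. Hence $A$ is diagonal. Non-diagonal $A$ are dense in $\mathcal A$, so \eqref{push} holds everywhere by continuity.

By \eqref{push} and nondegeneracy, $\dd\nu$ is surjective and the image of $\nu$ is open. Since $\SK$ is connected, no other holomorphic bracket satisfies \eqref{push}.
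\end{proof}

\subsection{The brackets of the Stokes parameters}

Parts (1) and (2) are the main theorem of \cite{BT}. It remains to express the bracket in the variables $s_k,\lambda$, and it suffices to do so on the dense chart $\mathcal U_{T_0}$.

\paragraph{The parametrization.}
Write $v_k=(q_k,r_k)^{t}$. Then $q_0=q_N=0$, $q_1=1$ and $q_{N-1}=q_{N+1}=\lambda^{-1}$, and $q_1,\dots,q_{N-1}$ do not vanish on the chart. The coordinates are $Y_1=-1/q_2$ and $Y_k=-q_{k-1}/q_{k+1}$ for $k\ge2$. For $1\le k\le2K$ put
\[
u_k=\frac{q_{k+1}}{q_k}=(-1)^k\prod_{j=1}^kY_j^{(-1)^{k-j+1}},\qquad
Z_k=Y_1\cdots Y_k=\frac{(-1)^k}{q_kq_{k+1}}=\frac{r_k}{q_k}-\frac{r_{k+1}}{q_{k+1}} .
\]
Set also $w_{k+1}=-1/u_k$ and $w_1=u_{N-1}=0$. The sum $Z=Z_1+\dots+Z_{2K}$ telescopes to $-\lambda r_{N-1}$, while $0=r_{N+1}=r_{N-1}+\lambda s_N$. Together with the first component of \eqref{rec}, this gives
\begin{equation}\label{param}
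s_k=u_k+w_k\quad(k<N),\qquad s_N=\lambda^{-2}Z,\qquad\lambda=(-1)^K\prod_{k=1}^KY_{2k}.
\end{equation}
With $Y_k=y_k^2$ this is the parametrization of \cite{BT}, except that the 2021 preprint omits the sign $(-1)^K$.

\begin{proof}[Proof of part \textup{(3)} of the Theorem]
From $B_{jk}=\delta_{j+1,k}-\delta_{j,k+1}$ we get
\[
\{\log Y_j,\log\lambda\}=\delta_{j,1},\qquad
\{\log Y_j,\log Z_l\}=\delta_{j,1}-\delta_{j,l}-\delta_{j,l+1}.
\]
Since $s_k$ is homogeneous of degree $(-1)^k$ in $Y_1$, the first formula gives $\{s_k,\lambda\}=(-1)^ks_k\lambda$. Next,
\[
\{\log u_k,\log u_l\}=(-1)^{k+l+1}\quad(k<l\le 2K),\qquad
\{\log u_k,\log Z_l\}=(-1)^k+\delta_{k,l}.
\]
In the first of these, the terms involving only $Y_1,\dots,Y_k$ cancel by skew-symmetry, and only $B_{k,k+1}$ contributes.

Let $k<l<N$. For $g\in\{u_k,w_k\}$ and $h\in\{u_l,w_l\}$ we obtain $\{g,h\}=(-1)^{k+l+1}gh$, with the single exception $\{u_k,w_{k+1}\}=0=1+u_kw_{k+1}$. Adding the four terms gives \eqref{FN} for $l<N$. Finally, for $k<N$,
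\[
\{s_k,Z\}=(-1)^ks_kZ+u_kZ_k-w_kZ_{k-1}=(-1)^ks_kZ-\delta_{k,1}+\lambda^2\delta_{k,N-1}.
\]
Indeed $u_kZ_k$ and $w_kZ_{k-1}$ both equal $(-1)^kq_k^{-2}$, except that the first is absent for $k=N-1$ and the second for $k=1$. Since $s_N=\lambda^{-2}Z$, the Leibniz rule gives \eqref{FN} for $l=N$.
\end{proof}

\section{Conclusion and outlook}

The analytic content of the theorem is the identity $\dot A=U'+[U,A]$: the Hamiltonian vector field of a cross-ratio is a sectorial gauge transformation, whose jumps are the matrices that represent its gradient. The rest is the projective geometry of $2K+3$ points.

The paper \cite{BT} also contains a formula for the symplectic form in rank $n$ and a construction of log-canonical coordinates for the Ugaglia bracket. These lie outside its main theorem and are not treated here. The integration by parts in Theorem \ref{flow} does not depend on the size of the matrices, so it is natural to try the same argument in rank $n$, with flags in place of the points $p_j$. There the normalization at infinity accounts for $n-1$ coordinates instead of one, and their mutual brackets would need a separate computation.

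\end{document}
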